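\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\hash}{\mathbin{\#}}

\title{Algebraicity of some Hilbert-Kunz multiplicities, by a linear recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h=x^3+y^3+xyz$ over a field of characteristic $2$. Monsky showed that his
conjectural formula for the colengths of the ideals $(x^q,y^q,z^q,h^j)$ makes the
Hilbert-Kunz series and multiplicity of $g+h$ algebraic, for every strongly
rational $g$ in other variables. We give a short self-contained proof of this,
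and of the general theorem on functions of a dyadic rational that lies behind it.
The series is placed in a sequence satisfying a linear recursion over $\Q(w)$.
After the recursion has been factored, a linear projection shows that every term
of the sequence is algebraic. The representation ring, the convexity arguments and
the theory of infinite matrices used in the original proof are not needed.
\end{abstract}

\section{A pairing on $X$}

Our goal is a simpler proof of Theorems 3.1, 3.4 and 3.5 of Monsky's paper
\cite{alg}. That paper is built on a product $\hash$ of functions. Only the values
of a product at the points $2^{-n}$ enter these theorems, and those values are
ordinary dot products. This section records what we need about them. Throughout,
$q=2^n$ and $F$ is a field of characteristic $2$.

\begin{definition}
$X$ is the space of $\Q$-valued functions on $[0,1]\cap\mathbb{Z}[\frac12]$. The
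operators $T_0$ and $T_1$ on $X$ are given by $T_0\alpha(t)=\alpha(\frac t2)$ and
$T_1\alpha(t)=\alpha(\frac{1+t}2)$. A subspace is \emph{stable} if both operators
preserve it. As in \cite{mt1}, a \emph{$2$-fractal} is an element of a finite
dimensional stable subspace.
\end{definition}

Polynomial functions are $2$-fractals, and the space $\Q+\Q t$ of affine functions
is stable.

\begin{definition}
For $\alpha$ and $\beta$ in $X$ set
\[
[\alpha,\beta]_n=\sum_{i=0}^{q-1}
\Bigl(\alpha\bigl(\tfrac{i+1}q\bigr)-\alpha\bigl(\tfrac iq\bigr)\Bigr)
\Bigl(\beta\bigl(\tfrac{i+1}q\bigr)-\beta\bigl(\tfrac iq\bigr)\Bigr),
\qquad
\pr\alpha\beta=\sum_{n\ge0}[\alpha,\beta]_n(8w)^n\in\Q[[w]].
\]
\end{definition}

Note that $[\alpha,1]_n=0$ and $[\alpha,t]_n=2^{-n}(\alpha(1)-\alpha(0))$. So a
function that vanishes at $0$ and $1$ pairs to zero with every affine function.
Splitting the sum at the point $\frac12$ gives
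\begin{equation}\label{split}
[\alpha,\beta]_{n+1}=[T_0\alpha,T_0\beta]_n+[T_1\alpha,T_1\beta]_n,
\end{equation}
and therefore
\begin{equation}\label{rec}
\pr\alpha\beta=[\alpha,\beta]_0+w\pr{8T_0\alpha}{T_0\beta}+w\pr{8T_1\alpha}{T_1\beta}.
\end{equation}

\begin{remark}
By its definition \cite[Definition 1.4]{alg}, $(\alpha\hash\beta)(2^{-n})$ obeys
the recursion \eqref{split} and equals $[\alpha,\beta]_0$ when $n=0$. Hence
$(\alpha\hash\beta)(2^{-n})=[\alpha,\beta]_n$. We use this only to match our
statements with those of \cite{alg}.
\end{remark}

\begin{lemma}\label{rational}
If $\alpha$ and $\beta$ are $2$-fractals, then $\pr\alpha\beta$ lies in $\Q(w)$.
\end{lemma}

\begin{proof}
Take a basis $(\gamma_i)$ of a finite dimensional stable space containing both.
By \eqref{rec} the series $\pr{\gamma_i}{\gamma_j}$ satisfy a square system of
linear equations over $\Q[w]$ whose matrix is the identity modulo $w$. Apply
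Cramer's rule.
\end{proof}

\begin{definition}
Let $f$ be a non-zero element of the maximal ideal $\mathfrak m$ of
$F[[u_1,\dots,u_r]]$. Define $\phi_f$ in $X$ by
\[
\phi_f(i/q)=q^{-r}\dim_F F[[u_1,\dots,u_r]]/(u_1^q,\dots,u_r^q,f^i).
\]
(By flatness of Frobenius this depends only on $i/q$.) With
$e_n(f)=q^r\phi_f(1/q)$, the \emph{Hilbert-Kunz series} of $f$ is
$\sum e_n(f)w^n$ and the \emph{Hilbert-Kunz multiplicity} is
$\lim e_n(f)/q^{r-1}$. We call $f$ \emph{strongly rational} if $\phi_f$ is a
$2$-fractal.
\end{definition}

Clearly $\phi_f(0)=0$ and $\phi_f(1)=1$. The next lemma goes back to Han and
Monsky \cite{hm}.

\begin{lemma}\label{sum}
$\phi_f$ is Lipschitz. If $f$ and $g$ involve disjoint sets of variables, then
$\phi_{f+g}(2^{-n})=[\phi_f,\phi_g]_n$.
\end{lemma}

\begin{proof}
Let $T$ act as $f$ on $V=F[[u_1,\dots,u_r]]/(u_1^q,\dots,u_r^q)$. Then $T^qV=0$, and
\[
q^r\bigl(\phi_f(\tfrac{i+1}q)-\phi_f(\tfrac iq)\bigr)=\dim T^iV/T^{i+1}V\le\dim V/TV.
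\]
The right side is at most the colength of $(f)+\mathfrak m^{rq}$, which is
$O(q^{r-1})$. So $\phi_f$ is Lipschitz. Form $W$ from $g$ in the same way. Since
$f+g=f-g$, we have $e_n(f+g)=\dim V\otimes_{F[T]}W$. Finally
\[
\dim V\otimes_{F[T]}W=\sum_{i=0}^{q-1}\dim(T^iV/T^{i+1}V)\cdot\dim(T^iW/T^{i+1}W),
\]
because both sides are additive in $V$ and in $W$, and both equal $\min(a,b)$ for
the cyclic modules $F[T]/T^a$ and $F[T]/T^b$ with $a,b\le q$.
\end{proof}

\section{The functions $\phi_m$}

Let $\epsilon$ be the function $t-t^2$. Then $4T_0\epsilon=\epsilon+t$ and
$4T_1\epsilon=\epsilon+(1-t)$. The following functions are those of
\cite[Definition 2.2]{alg}.

\begin{definition}\label{rules}
$\phi_0,\phi_1,\dots$ are the elements of $X$ that vanish at $0$ and $1$ and satisfy
\[
\begin{array}{lll}
8T_0\phi_m=\phi_{m+1}+(4m+3)t, &
8T_1\phi_m=\phi_{m-1}+\epsilon+(4m+3)(1-t) & (m\text{ even}),\\[3pt]
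8T_0\phi_m=\phi_{m-1}+\epsilon+(4m+3)t,\quad &
8T_1\phi_m=\phi_{m+1}+(4m+3)(1-t) & (m\text{ odd}).
\end{array}
\]
Here $\phi_{-1}$ stands for $\phi_0-\epsilon$.
\end{definition}

Both rules give $\phi_m(\frac12)=\frac{4m+3}8$, and they determine all other values
by induction on the denominator.

\begin{conjecture}[Monsky \cite{likely,alg}]\label{conj}
For $h=x^3+y^3+xyz$ one has $\phi_h=t+\phi_0$.
\end{conjecture}

A recent preprint of Truong \cite[Theorem A]{truong} gives a proof of this
conjecture. We do not use that work; as in \cite{alg}, the conjecture appears only
as a hypothesis in the application to Hilbert-Kunz theory.

\begin{lemma}\label{limit}
If $\beta$ is Lipschitz, the sequence $2^n[\phi_0,\beta]_n$ converges.
\end{lemma}

\begin{proof}
Put $D(\alpha)=2\alpha(\frac12)-\alpha(0)-\alpha(1)$. The identity
\[
2(x_0y_0+x_1y_1)-(x_0+x_1)(y_0+y_1)=(x_0-x_1)(y_0-y_1)
\]
shows that $2[\alpha,\beta]_1-[\alpha,\beta]_0=D(\alpha)D(\beta)$. So by \eqref{split},
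\begin{equation}\label{diff}
2^{n+1}[\phi_0,\beta]_{n+1}-2^n[\phi_0,\beta]_n=2^n\sum_J D(J\phi_0)\,D(J\beta),
\end{equation}
where $J$ runs over the $2^n$ words of length $n$ in $T_0$ and $T_1$. Modulo affine
functions, $8T_i\epsilon$ is $2\epsilon$, while $8T_i\phi_m$ is $\phi_{m'}$ or
$\phi_{m'}+\epsilon$ with $0\le m'\le m+1$. Hence $8^nJ\phi_0$ is
$\phi_m+c\epsilon$ plus an affine function, with $0\le m\le n$ and $0\le c<2^n$.
Now $D$ kills affine functions, $D(\phi_m)=m+\frac34$ and $D(\epsilon)=\frac12$.
Thus $D(J\phi_0)=O(4^{-n})$, uniformly in $J$. Since $\beta$ is Lipschitz,
$D(J\beta)=O(2^{-n})$. So \eqref{diff} is $O(2^{-n})$.
\end{proof}

\section{The algebraicity theorem}

Fix a $2$-fractal $\beta$. Its image in $X/(\Q+\Q t)$ generates a finite dimensional
stable subspace $M$. Following \cite{alg}, put
\[
\Psi(x)=\det\bigl(x-w^2(T_0+xT_1)(T_1+xT_0)\bigr)\in\Q[w][x],
\]
where $T_0$ and $T_1$ act on $M$.

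\begin{theorem}\label{main}
Let $\beta$ be a $2$-fractal, and set $\mu_n=1+2^n[\phi_0,\beta]_n$ and
$\mathcal S=\sum\mu_nw^n$.
\begin{enumerate}
\item[(1)] $\pr{\phi_0}\beta$ lies in a splitting field of $\Psi$ over $\Q(w)$. In
particular $\mathcal S$ is algebraic over $\Q(w)$.
\item[(2)] If $\beta$ is Lipschitz, then $\mu=\lim\mu_n$ exists and is algebraic over $\Q$.
\end{enumerate}
\end{theorem}

In the notation of \cite{alg}, with $E_1=\beta\hash\phi_0$, our $\mathcal S$ and $\mu$
are $\mathcal S_{t+E_1}$ and $\mu(t+E_1)$, and $\pr{\phi_0}\beta$ is
$\sum E_1(2^{-n})(8w)^n$. So this is Theorems 3.1 and 3.5 of that paper, with the
hypothesis of convexity removed.

\begin{proof}
If $M=0$ then $\beta$ is affine and all $\mu_n$ are $1$. Otherwise let
$\beta_1,\dots,\beta_l$ in $X$ represent a basis of $M$. Let $R=(r_{ij})$ and
$S=(s_{ij})$ be the matrices of $T_0$ and $T_1$ on $M$, so that
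$T_0\beta_j\equiv\sum_ir_{ij}\beta_i$ and $T_1\beta_j\equiv\sum_is_{ij}\beta_i$
modulo affine functions. For $k\ge0$ define row vectors in $\Q[[w]]^l$ by
\[
a_k=\bigl(\pr{\phi_{2k}}{\beta_j}\bigr)_j,\qquad
b_k=\bigl(\pr{\phi_{2k+1}}{\beta_j}\bigr)_j .
\]
The $\phi_m$ pair to zero with affine functions, so $\pr{\phi_0}\beta$ is a
$\Q$-linear combination of the entries of $a_0$. We show in four steps that these
entries lie in a splitting field of $\Psi$.

\medskip\noindent
I) \emph{The equations.} Let $c$, $d_0$ and $d_1$ be the rows whose $j$th entries are
$\pr t{T_0\beta_j}+\pr{1-t}{T_1\beta_j}$, $\pr\epsilon{T_0\beta_j}$ and
$\pr\epsilon{T_1\beta_j}$. By Lemma~\ref{rational} they lie in $\Q(w)^l$. Apply
\eqref{rec} to $\pr{\phi_m}{\beta_j}$ and substitute the rules of
Definition~\ref{rules}. Taking $m=0$, $2k+2$ and $2k+1$, we find that for all $k\ge0$
\begin{equation}\label{system}
\begin{aligned}
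a_0&=w\,(b_0R+a_0S+3c),\\
a_{k+1}&=w\,\bigl(b_{k+1}R+b_kS+d_1+(8k+11)c\bigr),\\
b_k&=w\,\bigl(a_kR+a_{k+1}S+d_0+(8k+7)c\bigr).
\end{aligned}
\end{equation}

\medskip\noindent
II) \emph{A scalar recursion.} Let $\sigma$ be the shift on sequences of rows,
written on the right: $(a\sigma)_k=a_{k+1}$. Then $l$ by $l$ matrices of polynomials
in $\sigma$ act on the right as well. Write $\approx$ for equality up to a sequence
that is a polynomial of degree at most $1$ in $k$. These matrices all respect
$\approx$. The last two lines of \eqref{system} give
\[
a\sigma\approx w\,b\,(S+\sigma R),\qquad b\approx w\,a\,(R+\sigma S).
\]
So $a\,\bigl(\sigma-w^2(R+\sigma S)(S+\sigma R)\bigr)\approx0$. Multiplying by the
adjugate matrix we get $a\Psi(\sigma)\approx0$, and then
$b\Psi(\sigma)\approx w\,a\Psi(\sigma)(R+\sigma S)\approx0$. Hence with
$\Phi=(x-1)^2\Psi$,
\[
a\Phi(\sigma)=b\Phi(\sigma)=0 .
\]

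\medskip\noindent
III) \emph{A monic recursion.} Modulo $w$, $\Phi$ is the monic polynomial
$x^l(x-1)^2$. By Hensel's lemma, $\Phi=PU$ in $\Q[[w]][x]$ with $P$ monic and
$U\equiv1\pmod w$. (Explicitly, write $\Phi=\sum\Phi_nw^n$ and start with
$P_0=\Phi_0$, $U_0=1$. Let $U_n$ and $P_n$ be the quotient and remainder when
$\Phi_n-\sum_{0<i<n}P_iU_{n-i}$ is divided by $P_0$. By induction
$\deg U_n\le\deg\Phi-\deg P_0$, so $P=\sum P_nw^n$ and $U=\sum U_nw^n$ will do.)

The operator $U(\sigma)$ is injective on sequences with entries in $\Q[[w]]$, since
it does not change the terms of lowest order in $w$. Therefore
\[
aP(\sigma)=bP(\sigma)=0 .
\]
Let $L\subset\Q((w))$ be the field generated over $\Q(w)$ by the coefficients of $P$.
Each root of $P$ is $1$ or a root of $\Psi$, so $L$ lies in a splitting field of $\Psi$.

\medskip\noindent
IV) \emph{Projection.} Choose an $L$-linear map $\pi:\Q((w))\to L$ that is the
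identity on $L$. Apply it entry by entry, and put $a'=a-\pi a$ and $b'=b-\pi b$.
We claim that $a'=b'=0$.

Since $P$ has coefficients in $L$, the operator $P(\sigma)$ kills $a'$ and $b'$.
As $P$ is monic over $\Q[[w]]$, every term of either sequence is a $\Q[[w]]$-linear
combination of its first $\deg P$ terms. So if the entries of $a'$ and $b'$ are not
all zero, their orders in $w$ have a least value $\nu$. But the coefficients and
constant terms of \eqref{system} lie in $L$, so $a'$ and $b'$ satisfy
\eqref{system} with $c$, $d_0$ and $d_1$ replaced by $0$. The factor $w$ on the
right then gives every entry order at least $\nu+1$. This contradiction proves the
claim, and so $a_0=\pi a_0$ has entries in $L$.

\medskip
This proves (1), since $\mathcal S$ is obtained by replacing $w$ with $w/4$ in
$\pr{\phi_0}\beta$ and adding $1/(1-w)$.

For (2), the limit exists by Lemma~\ref{limit}, and we finish as in \cite{alg}.
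By (1) there is a non-zero $H$ in $\Q[w,Y]$ with $H(w,(1-w)\mathcal S)=0$. Dividing
by a power of $1-w$ we may assume that $H(1,Y)\ne0$. By Abel's theorem
$(1-w)\mathcal S\to\mu$ as $w\to1^-$. So $H(1,\mu)=0$.
\end{proof}

\begin{theorem}\label{hk}
Assume Conjecture~\ref{conj}. If $g$ in $F[[u_1,\dots,u_r]]$ is strongly rational,
then $g+x^3+y^3+xyz$ has Hilbert-Kunz series algebraic over $\Q(w)$ and Hilbert-Kunz
multiplicity algebraic over $\Q$.
\end{theorem}

\begin{proof}
Take $\beta=\phi_g$. By Lemma~\ref{sum}, $\beta$ is Lipschitz and
$e_n(g+h)=q^{r+3}[t+\phi_0,\beta]_n=q^{r+2}\mu_n$. So the series is
$\mathcal S(2^{r+2}w)$ and the multiplicity is $\mu$. Apply Theorem~\ref{main}.
\end{proof}

Monsky and Teixeira proved that when $F$ is finite every non-zero element of the
maximal ideal of $F[[u,v]]$ is strongly rational \cite{mt1}, and that a sum of
strongly rational series in disjoint variables is strongly rational \cite{mt2}.
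So for finite $F$, Theorem~\ref{hk} applies to $g=\sum g_i(u_i,v_i)$. This is the
last assertion of \cite[Theorem 3.4]{alg}.

\begin{remarks}
The equations \eqref{system} are a dual form of the ones in step III of Monsky's
proof. He solves his by Theorem 5.11 of \cite{inf}, which rests on a study of
Motzkin walks with matrix weights. Steps II--IV above take the place of that theory.
Lemma~\ref{limit} takes the place of his proofs that $\hash$ preserves convex and
Lipschitz functions and that the $\phi_m$ are convex and Lipschitz.
Lemma~\ref{rational} is the standard argument for rationality from \cite{mt2}.

The factorization $\Phi=PU$ separates the small roots of $\Phi$ from the large ones.
That idea belongs to the kernel method (see \cite{bf}), and it also appears in
Section 3 of \cite{inf}. Buchacher and Kauers \cite{bk} extend the kernel method to
general linear systems; they substitute the small roots, and perturb the system to
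make a certain determinant non-zero. Step IV avoids such questions of degeneracy by
using a familiar device of linear algebra, the projection of a solution onto the
field of definition of its equations. It needs no assumption on the ranks of $R$ and
$S$ or on the multiplicities of the roots of $\Psi$.
\end{remarks}

\section{An example}

As an illustration and a check we recover the value found in \cite{likely} for
$uv+h$. Here $\phi_{uv}=t+\epsilon$, so we need $f_0$, where
$f_m=\pr{\phi_m}\epsilon$. Write $w=4z$, and set $\tau=\pr tt=1/(1-16z)$ and
$\eta=\pr\epsilon\epsilon$. From \eqref{rec} we get $\eta=4z(\eta+\tau)$ and
\[
f_m=z\bigl(f_{m+1}+f_{m-1}+\eta+(8m+6)\tau\bigr)\quad(m\ge0),\qquad f_{-1}=f_0-\eta .
\]
These equations have only one solution in $\Q[[z]]$. Let $\rho\in z\Q[[z]]$ be the
small root of $\rho=z(1+\rho^2)$. Substitution shows that the solution is
\[
f_m=\frac{z\bigl(\eta+(8m+6)\tau\bigr)}{1-2z}
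+\frac{\rho^{m+1}}{1-\rho}\Bigl(\frac{8z\tau}{1-2z}-\eta\Bigr).
\]
Since $f_0=\sum2^n[\phi_0,\epsilon]_n(16z)^n$, Lemma~\ref{limit} and Abel's theorem
show that $\mu-1$ is the value of $f_0/\tau$ at $z=\frac1{16}$. There
$\eta/\tau=\frac13$ and $\rho=8-3\sqrt7$. So under Conjecture~\ref{conj} the
Hilbert-Kunz multiplicity of $uv+x^3+y^3+xyz$ is
\[
1+\frac{19}{42}+\frac{3\sqrt7-7}{14}\cdot\frac5{21}=\frac43+\frac5{14\sqrt7}.
\]

\end{document}
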